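\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cw}{c_2^{\mathrm W}}
\newcommand{\crel}{c_1^{\mathrm{rel}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}

\title{A Direct Proof of Du's Formula\\ for Wahl's Second Chern Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem by which Du disproved Wahl's
vanishing conjecture. Suppose that an involution of a smooth projective
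curve $C$ has $r$ fixed points, where $0<r<d=2g(C)-2$. The theorem says
that contracting its graph together with the diagonal of $C\times C$
produces a nonquotient singularity with $\cw(X)=-r(d+r)/(d-r)$.
Our proof works from the definition of $\cw$ as an infimum over
filtrations. It rests on an elementary criterion: a filtration attains
the infimum whenever its quotient minus its subbundle is numerically an
effective exceptional cycle. Wahl's change-of-bundle and residue
formulas, and the splitting of the cotangent bundle, are not needed.
\end{abstract}

\section{Introduction}

Consider a complex normal surface singularity $(X,o)$ with a good
resolution $\pi:(U,E)\to(X,o)$, so that the reduced exceptional curve
$E$ has smooth components crossing normally. Every line bundle on $U$
is numerically a rational combination of these components, so any two
line bundles have a rational intersection number. Wahl~\cite{Wahl} used
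these numbers to attach a second Chern number $\cw(\FF)$ to a rank-two
bundle $\FF$ on $U$. It is the infimum of $A\cdot B/\deg f$ over all
generically finite covers $f$ and all presentations of $f^*\FF$ as an
extension of a line bundle $B$ by a line bundle $A$. The theory in
higher rank is due to Langer~\cite{Langer}.

The number
\[
 \cw(X):=\cw\bigl(\Omega_U^1(\log E)\bigr)
\]
depends only on the singularity
\cite[Definition--Proposition~2.9]{Wahl}. Having found that it is zero
for cusps and for weighted homogeneous singularities other than
quotients, Wahl proposed the following.
\begin{quote}
\textbf{Wahl's Conjecture} (\cite[Conjecture~2.12]{Wahl}).
If $(X,o)$ is not a quotient singularity, then $\cw(X)=0$.
\end{quote}
Du recently showed that this is false.

\begin{theorem}[{Du \cite[Theorem~1.1]{Du}}]\label{thm:main}
Let $\sigma$ be a nontrivial involution of a smooth connected projective
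complex curve $C$. Write $r$ for its number of fixed points, put
$d=2g(C)-2$, and assume $0<r<d$. Let $E_1$ be the diagonal of
$C\times C$ and $E_2$ the graph of $\sigma$. Then $E=E_1+E_2$ is
connected and contracts analytically to a nonquotient normal surface
singularity $(X,o)$ with
\begin{equation}\label{eq:main}
 \cw(X)=-\frac{r(d+r)}{d-r}<0.
\end{equation}
\end{theorem}

The substantial part of \eqref{eq:main} is the lower bound, since it
concerns every filtration on every cover. Du obtains it indirectly.
The ordinary cotangent bundle of $C\times C$ splits, which determines
$\cw(\Omega_U^1)$. This value is then transferred to
$\Omega_U^1(\log E)$ by Wahl's residue formula, a consequence of the
change-of-bundle theorem \cite[Proposition~2.14 and Theorem~2.7]{Wahl}.
Separately, Du constructs a filtration of the logarithmic bundle on a
blowup \cite[\S5]{Du}. It gives an upper bound, which agrees with the
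value already computed.

We show directly that this filtration is minimal, so that the rest of
the argument can be dropped. The observation is that a filtration with
subbundle $A$ and quotient $B$ attains Wahl's infimum as soon as $B-A$
is numerically an effective exceptional cycle. Its proof takes a few
lines. For Du's filtration, the cycle in question is the strict
transform of $E$.

The criterion is proved in Section~\ref{sec:background}, and the theorem
in Sections~\ref{sec:geometry} and~\ref{sec:calculation}.
Section~\ref{sec:families} recalls how it yields the following examples.

\begin{corollary}[{Du \cite[Corollary~1.2]{Du}}]\label{cor:unbounded}
Each of the numbers $-2m(m+1)$, for $m=1,2,\dots$, occurs as $\cw(X)$
for a nonquotient normal surface singularity $(X,o)$.
\end{corollary}

The singularities, the filtration and its intersection number are all
Du's; we rederive them to keep the paper self-contained. Our
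contribution is the criterion and its use for the lower bound. We know
of no earlier statement of it, but two special cases go back to Wahl.
When $A$ and $B$ are numerically equal, it follows from the inequality
\cite[(2.1.1)]{Wahl}, as in \cite[Lemma~2.1]{Du}. For an unstable bundle
pulled back from the exceptional curve of a cone, it gives the value in
Wahl's formula recalled in \cite[Theorem~1.10]{LangerOrb}. The first
step of its proof, mapping the subbundle of one filtration to the
quotient of another, is borrowed from the usual uniqueness argument for
Harder--Narasimhan filtrations. Statements from \cite{Wahl} are cited as
they are quoted in \cite{Du,LangerOrb}, and only the definition enters
our proof.

Wahl's other conjecture, on the asymptotic Riemann--Roch formula for
symmetric powers, has recently been proved by Langer~\cite{LangerII}.
It plays no part here.

\section{Relative intersection theory and minimal filtrations}
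\label{sec:background}

In this section $(U,E)$ is any resolution of a normal surface
singularity, not necessarily good, and $E_1,\dots,E_s$ are the
components of $E$. Resolutions are treated as germs along their
exceptional curves. We write tensor products of line bundles additively
and identify a divisor with its line bundle.

\subsection{Relative intersection numbers}

The matrix $(E_i\cdot E_j)$ is negative definite \cite{Mumford}. Hence a
line bundle $A$ determines a unique rational exceptional cycle
$\crel(A)$ with $\crel(A)\cdot E_i=\deg(A|_{E_i})$ for all $i$. Set
\[
 A\cdot B=\crel(A)\cdot\crel(B),
\]
and write $A\equiv B$ when $\crel(A)=\crel(B)$. These notions extend
linearly to rational divisors, which may have noncompact components.
For an exceptional cycle $N=\sum n_iE_i$, the definition gives
$A\cdot N=\sum n_i\deg(A|_{E_i})$. We therefore have two sign rules:
\begin{enumerate}
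\item[(a)] $P^2\le0$ for every rational divisor $P$;
\item[(b)] $P\cdot N\ge0$ if $P$ and $N$ are effective, $N$ is
exceptional, and they have no common component.
\end{enumerate}

By a \emph{cover} we mean a proper surjective generically finite map
$f:V\to U$, where $V$ is again a resolution of a normal surface germ,
with exceptional curve $f^{-1}(E)$. Arbitrary ramification is allowed.
The projection formula gives
\begin{equation}\label{eq:pullback}
 \crel(f^*A)=f^*\crel(A),\qquad
 f^*A\cdot f^*B=(\deg f)\,A\cdot B.
\end{equation}

\subsection{Wahl's infimum}

A \emph{filtration} $(A,B)$ of a rank-two bundle $\FF$ is an exact
sequence
\[
 0\longrightarrow A\longrightarrow\FF\longrightarrow B
 \longrightarrow0
\]
with $A$ and $B$ line bundles. Wahl's definition \cite[\S2]{Wahl} reads
\begin{equation}\label{eq:definition}
 \cw(\FF)=\inf\frac{A\cdot B}{\deg f},
\end{equation}
where $f$ ranges over all covers and $(A,B)$ over all filtrations of
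$f^*\FF$.

\subsection{A criterion for minimality}

Call a filtration $(A,B)$ \emph{ordered} if the cycle
$\crel(B)-\crel(A)$ is effective, possibly zero. By
\eqref{eq:pullback}, an ordered filtration remains ordered after
pullback to any cover.

\begin{lemma}\label{lem:comparison}
Let $(A,B)$ and $(A',B')$ be filtrations of the same bundle $\FF$.
If $(A,B)$ is ordered, then $A\cdot B\le A'\cdot B'$.
\end{lemma}
\begin{proof}
Consider the composite $A\to\FF\to B'$. If it is zero, the two
filtrations coincide. Otherwise it vanishes on an effective divisor $T$,
and $B'=A+T$. Along each component of $T$, the surjection $\FF\to B'$
kills $A$ and so induces an isomorphism from $B$ to $B'$. Thus $B'-B$
has degree zero on every exceptional component of $T$.

Let $H=\crel(B)-\crel(A)$, let $Z$ be the coefficientwise minimum of the
effective divisors $T$ and $H$, and write
\[
 T=Z+P,\qquad H=Z+N.
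\]
Then $P$ and $N$ are effective without common component, $N$ is
exceptional, and $B'-B\equiv T-H=P-N$. The cycle $Z$ is supported on
exceptional components of $T$, so $Z\cdot(B'-B)=0$. Since
$A+B=\det\FF=A'+B'$, we get
\begin{align*}
 A\cdot B-A'\cdot B'
 &=(B'-A)\cdot(B'-B)\\
 &=(Z+P)\cdot(B'-B)
 =P^2-P\cdot N.
\end{align*}
By (a) and (b), this is at most zero.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\FF$ be a rank-two bundle on $U$, and let $\beta:\widehat U\to U$
be the blowup of a finite, possibly empty, subset $\Sigma$ of $E$.
If $\beta^*\FF$ has an ordered filtration $(A,B)$, then
\[
 \cw(\FF)=A\cdot B.
\]
\end{proposition}
\begin{proof}
Taking $f=\beta$ in \eqref{eq:definition} gives $\cw(\FF)\le A\cdot B$.
Conversely, let $f:V\to U$ be a cover and $(A',B')$ a filtration of
$f^*\FF$. Pulling back to a point blowup of $V$ changes neither $\deg f$
nor $A'\cdot B'$. After finitely many such blowups the ideal of $\Sigma$
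generates an invertible ideal on $V$, so we may assume $f=\beta\circ h$
for a cover $h:V\to\widehat U$. Now $(h^*A,h^*B)$ is an ordered
filtration of $f^*\FF$, and Lemma~\ref{lem:comparison} on $V$ gives
\[
 A'\cdot B'\ge h^*A\cdot h^*B=(\deg f)\,A\cdot B.\qedhere
\]
\end{proof}

\section{Contracting the two graphs}\label{sec:geometry}

From now on we use the notation and hypotheses of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:graphs}
The curves $E_1$ and $E_2$ cross transversely, and
\[
 E_1^2=E_2^2=-d,\qquad E_1\cdot E_2=r.
\]
\end{lemma}
\begin{proof}
The diagonal has normal bundle $T_C$, of degree $-d$, and the
automorphism $\mathrm{id}\times\sigma$ carries it to $E_2$. This gives
the self-intersections.

The curves meet at the $r$ points $(p,p)$ with $\sigma(p)=p$. Let $z$ be
a coordinate centered at such a point $p$. If $\sigma'(0)$ were $1$,
then $z+\sigma(z)$ would be a $\sigma$-invariant coordinate, forcing
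$\sigma$ to be the identity. So $\sigma'(0)\ne1$. With $w$ denoting the
same coordinate on the second factor, $E_1$ and $E_2$ have the local
equations
\begin{equation}\label{eq:coordinates}
 a=w-z,\qquad b=w-\sigma(z),
\end{equation}
and their differentials at $(p,p)$ are independent.
\end{proof}

As $0<r<d$, the curve $E$ is connected and its intersection matrix
$\left(\begin{smallmatrix}-d&r\\r&-d\end{smallmatrix}\right)$ is
negative definite. By Grauert's theorem \cite[p.~367]{Grauert}, a
compact curve with these two properties in a smooth complex surface
contracts to a normal point. We obtain a good resolution
$\pi:(U,E)\to(X,o)$, where $U$ is a neighborhood of $E$ in $C\times C$.

Quotient singularities are rational \cite{Brieskorn}, so every
exceptional curve on a resolution of one is rational. Here $d>0$, so
$E_1\simeq C$ has genus at least two. Hence $o$ is neither a smooth
point nor a quotient singularity.

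\section{The second Chern number of the contraction}
\label{sec:calculation}

Put $\GG=\Omega_U^1(\log E)$ and $L=p_1^*K_C$, where $p_1:U\to C$ is the
first projection. Let $\beta:\widehat U\to U$ be the blowup of the $r$
nodes of $E$, and let $D$ be the sum of the $r$ new curves.

\subsection{The filtration defined by the first projection}

The following construction is that of \cite[\S5]{Du}.

\begin{lemma}\label{lem:filtration}
The bundle $\beta^*\GG$ has a filtration $(A,B)$ with $A=\beta^*L+D$.
\end{lemma}
\begin{proof}
Pullback of forms by $p_1$ is a map $L\to\GG$, whose image is locally
generated by $dz$ for a coordinate $z$ on the first factor. Away from
the nodes, $dz$ belongs to a local frame of $\GG$, because $p_1$ is a
submersion and each $E_i$ is a section of it. At a node,
\eqref{eq:coordinates} gives
\[
 \bigl(1-\sigma'(z)\bigr)\,dz=b\,\frac{db}{b}-a\,\frac{da}{a},
\]
so the coefficients of $dz$ in the frame $da/a$, $db/b$ generate the
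maximal ideal $(a,b)$. The map $\beta^*L\to\beta^*\GG$ therefore has
zero ideal $\OO_{\widehat U}(-D)$. It induces a nowhere vanishing map
$\beta^*L+D\to\beta^*\GG$, whose cokernel $B$ is a line bundle.
\end{proof}

\subsection{Proof of the formula}

We have $L\cdot E_i=d$ and $E\cdot E_i=-(d-r)$, while adjunction gives
$K_U\cdot E_i=d-E_i^2=2d$. Hence
\[
 K_U\equiv2L,\qquad L\equiv-\frac{d}{d-r}\,E,\qquad L\cdot E=2d.
\]
Since $A+B=\beta^*\det\GG=\beta^*(K_U+E)$, it follows that
\[
 B\equiv\beta^*(L+E)-D,\qquad B-A\equiv\beta^*E-2D.
\]
The curve $E$ has multiplicity two at each node, so $\beta^*E-2D$ is its
strict transform, an effective exceptional cycle. Thus $(A,B)$ is
ordered, and Proposition~\ref{prop:criterion} applies. Pullbacks from
$U$ are orthogonal to $D$, and $D^2=-r$. Therefore
\[
 \cw(X)=A\cdot B=L^2+L\cdot E-D^2
 =-\frac{2d^2}{d-r}+2d+r
 =-\frac{r(d+r)}{d-r}.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

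\begin{remark}
Some definitions of a good resolution allow two components to meet only
once. The resolution $\widehat U$ meets this requirement, and its
logarithmic cotangent bundle is $\beta^*\GG$.
Proposition~\ref{prop:criterion}, applied on $\widehat U$ with
$\Sigma=\emptyset$, gives the same value $A\cdot B$.
\end{remark}

\section{Double covers of a curve of genus two}\label{sec:families}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
We follow \cite[\S7]{Du}. On a smooth projective curve of genus two,
take a reduced divisor of degree $2m$. Its class is divisible by two,
since its degree is even and the Jacobian is a divisible group. It is
therefore the branch divisor of a smooth connected double cover $C$.
The covering involution has $r=2m$ fixed points, and $d=2m+4$ by the
Riemann--Hurwitz formula. Theorem~\ref{thm:main} now gives
\[
 \cw(X)=-\frac{2m(4m+4)}{4}=-2m(m+1).\qedhere
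\]
\end{proof}

\end{document}
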